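\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}_{\mathbf{k}}}
\newcommand{\dgCat}{dgCat_{\mathbf{k}}}
\newcommand{\Nc}{N_{\square}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\un}{\underline{n}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cone}{Cocone}
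\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{abstract}
We compute the colimit of any homotopy coherent diagram of dg categories, indexed by any simplicial set and defined over any commutative ring, in terms of a twisted tensor product. This is a semifree dg category with an explicit differential and with one cell for each pair of a cell of a fiber and a nondegenerate simplex of the base. For an $\infty$-local system over a space it is the colimit, and in general it becomes the colimit once certain generators are inverted. We also identify its morphism complexes with those of a crossed product of the fiber and the cobar construction. This extends a theorem of Rivera and Zeinalian from chain complexes to dg categories.
\end{abstract}

\title[Colimits of dg categories as twisted tensor products]{The colimit of an $\infty$-local system of dg categories as a twisted tensor product}
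\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our aim is to write down the colimit of a homotopy coherent diagram of differential graded (dg) categories by means of a nonlinear version of Brown's twisted tensor product. The discrete prototype is the following. Let a group $G$ act on the right on an algebra $A$ over a commutative ring $\kk$, and regard $A$ as a linear category with one object. The homotopy colimit of the action is the skew group algebra, which can be described in two ways. It is the module $\kk[G]\otimes A$ with the commutation rule $wg=g\,(w\cdot g)$. It also has a presentation, made of a presentation of $A$, a presentation of $G$, and one relation for each pair of a generator of $A$ and a generator of $G$. The first description displays the morphisms of the colimit and the second displays the functors out of it. We extend both to the homotopy coherent setting.

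For chain complexes the corresponding problem was solved by Rivera and Zeinalian \cite{RiZe20}. Let $\kk$ be a field, $(X,x)$ a pointed path-connected space, and $C$ the coalgebra of normalized chains on the Kan complex $\Sing(X,x)$ of singular simplices with all vertices at $x$. An $\infty$-local system $\Sing(X,x)\to N_{dg}Ch_{\kk}$ is a dg module $M$ over the cobar construction $\Omega C$, and they prove that its colimit is the twisted tensor product $M\otimes_\tau C$ of \cite{Br59}. With mirror symmetry in mind, they propose in their introduction to find such a model for local systems of dg categories, and for coefficients in other $\infty$-categories.

Explicit colimits of dg categories have since been found for special diagrams. Karabas and Lee \cite{KaLe21,KaLe24} give a semifree model for homotopy pushouts over a commutative ring; theirs is the result closest to ours. Holstein and Lazarev \cite{HoLa22} tensor dg categories over a field with pointed curved coalgebras, which is the setting of constant diagrams, and a related product of two dg categories is due to Shoikhet \cite{Sh20}. Ganatra, Pardon and Shende \cite[Appendix A.4]{GaPaSh24} use a localized Grothendieck construction for strictly commuting diagrams over posets. For limits of cosimplicial diagrams see \cite{BlHoWe17}. These formulas do not take as input the higher monodromy of a local system, which is present even when the base is simply connected.

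We treat all diagrams. Let $\DD$ be the $\infty$-category of small dg categories up to quasi-equivalence. Every dg category has a semifree model, and by a \emph{cell} of a semifree dg category we mean an object or a generating morphism. We write $\sigma_0$ for the first vertex of a simplex $\sigma$. In sections 5, 6 and 7 we prove the following

\begin{theorem*}
Let $\kk$ be a commutative ring, $K$ a simplicial set, and $\beta:K\to\DD$ a diagram. For each vertex $x$ choose any semifree model $A_x$ of $\beta(x)$. There is a semifree dg category $A\otimes_\tau C$ with one cell $c\otimes\sigma$ for each nondegenerate simplex $\sigma$ of $K$ and each cell $c$ of $A_{\sigma_0}$, and with differential given by \eqref{product}--\eqref{dmor}, which has the following properties.
\begin{enumerate}
\item The colimit of $\beta$ is obtained from $A\otimes_\tau C$ by inverting the generators $a\otimes e$, where $a$ is an object and $e$ is an edge.
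\item If the homotopy category of $K$ is a groupoid, in particular if $K=\Sing(X,x)$, then $A\otimes_\tau C$ itself is the colimit of $\beta$.
\item $A\otimes_\tau C$ is quasi-equivalent to a crossed product whose morphisms from $a\otimes x$ to $b\otimes y$ are
\[\bigoplus_t\ \kk t\otimes A_y(f_ta,b).\]
Here $t$ runs over the necklaces from $x$ to $y$ with nondegenerate beads, $f_t$ is transport along $t$, and the product and differential are given by \eqref{commute} and \eqref{dcross}.
\end{enumerate}
\end{theorem*}

The formulas are written in terms of a cubical representative of $\beta$ with vertices $A_x$, and it is part of the theorem that one always exists. For $K=\Sing(X,x)$ the necklaces in (3) are the monomials of $\Omega C$, which therefore takes the place of $\kk[G]$.

The proof of (1) and (2) has two ingredients. The first is that $\DD$ is the cubical nerve of an explicit cubical enrichment of cofibrant dg categories. The second is that, in such a nerve, the slice under a diagram is \emph{isomorphic} to a full subcategory of the slice under its twisted tensor product. The idea behind the second, that each $n$-simplex of the base contributes an $n$-cube to a colimit, is an old one. It appears for spaces in work of Vogt \cite{Vo73} and of Kadeishvili and Saneblidze \cite{KaSa05}, and for coherent nerves in \cite{KaVo20,RiVe20}. Cubical enrichments of categories of dg algebras were studied by Le Grignou \cite{LG18}. What we add is the cubical model for $\DD$ and the two descriptions of colimits in it.

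Section 2 collects the results that we quote. Sections 3 and 4 construct the cubical model. In section 8 we recover the theorem of \cite{RiZe20}, over any ring and any simplicial set, and obtain its analogue for algebras over a nonsymmetric operad. We also replace the simplices of the base by the cells of a CW structure, and deduce a version of Brown's theorem for chains on loop spaces.

\section{Preliminaries}

\subsection{Dg categories}
Complexes are unbounded and differentials have degree $-1$. We compose from left to right: the composite of $w:a\to b$ and $w':b\to c$ is $ww'$, and $d(ww')=(dw)w'+(-1)^{|w|}w\,dw'$. A closed morphism of degree $0$ in a dg category $B$ is an \emph{equivalence} if it is invertible in $H_0B$.

The category $\dgCat$ of small dg categories has a model structure whose weak equivalences are the quasi-equivalences \cite{Ta05}. A dg functor $p$ is a fibration if it is surjective on morphism complexes and every isomorphism in $H_0$ starting at an object $p(X)$ lifts to one starting at $X$. All objects are fibrant. The associated $\infty$-category is $\DD$.

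A \emph{semifree extension} is obtained by adjoining a set of objects and then freely adjoining a well-ordered set of homogeneous morphisms, each with differential in the part already constructed. Semifree extensions are cofibrations. A dg category is \emph{semifree} if it is a semifree extension of the empty one. We give an object \emph{dimension} $0$ and a generator $v$ dimension $|v|+1$.

Let $E$ be semifree and let $\Sigma$ be a set of closed morphisms of degree $0$. Let $E[\Sigma^{-1}]$ be the semifree extension with four generators $s',h,h',r$ for each $s\in\Sigma$, where
\[ds'=0,\qquad dh=1-ss',\qquad dh'=1-s's,\qquad dr=hs-sh'.\]
This is a model for To\"en's localization; see \cite[\S8.2]{To07}, \cite[\S3.7]{Dr04} and \cite[Proposition 2.50]{KaLe21}. That is:
\begin{itemize}
\item[(L)] For every $B$, the map $\Map_{\DD}(E[\Sigma^{-1}],B)\to\Map_{\DD}(E,B)$ is an equivalence onto the union of the components of those dg functors which send $\Sigma$ to equivalences.
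\end{itemize}

\subsection{Cubical sets and the cubical nerve}
Let $\mathbf 1^n$ be the poset of subsets of $\un=\{1,\dots,n\}$. Let $\square$ be the category of these posets generated by the face inclusions, the projections forgetting a coordinate $i$, and the connections replacing coordinates $i,i+1$ by their maximum. A \emph{cubical set} is a presheaf on $\square$. We denote the three kinds of operators by $\partial_i^0$ and $\partial_i^1$, by $\varepsilon_i$, and by $\gamma_i$. Monomorphisms are generated by the boundary inclusions $\partial\square^n\to\square^n$. The realization $|Q|$ is naturally equivalent to $\hocolim_{\square^{op}}Q_n$, and a map with the right lifting property against monomorphisms is a weak equivalence \cite{Ma09,DKLS}. A cubical set is \emph{Kan} if all open boxes in it can be filled.

A \emph{cubical category} $\CC$ has cubical sets of morphisms and an associative unital composition
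\[\CC(A,B)_p\times\CC(B,B')_q\to\CC(A,B')_{p+q},\qquad (f,g)\mapsto f\cdot g,\]
natural in both cubes. The \emph{cubical nerve} $\Nc$ is right adjoint to the cubical rigidification functor \cite{RiZe18,KaVo20,LG18}. (Some of these references number the coordinates in the reverse order.) Write $\sigma[i,j]$ for the face of a simplex $\sigma$ with vertices $i,i+1,\dots,j$. A map $\beta:K\to\Nc\CC$ consists of objects $\beta(x)$ for $x\in K_0$ and cubes $\beta_\sigma\in\CC(\beta(\sigma_0),\beta(\sigma_n))_{n-1}$ for $\sigma\in K_n$, $n\geq1$, such that for $0<i<n$
\begin{equation}\label{nerve}
\begin{gathered}
\partial_i^0\beta_\sigma=\beta_{d_i\sigma},\qquad \partial_i^1\beta_\sigma=\beta_{\sigma[0,i]}\cdot\beta_{\sigma[i,n]},\\
\beta_{s_0x}=\mathrm{id},\qquad\beta_{s_0\sigma}=\varepsilon_1\beta_\sigma,\qquad\beta_{s_i\sigma}=\gamma_i\beta_\sigma,\qquad\beta_{s_n\sigma}=\varepsilon_n\beta_\sigma.
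\end{gathered}
\end{equation}
The coordinates of $\beta_\sigma$ are thus indexed by the interior vertices of $\sigma$. We use two facts, for which see \cite{KaVo20,LG18} and the appendices of \cite{ArCaKa25}.
\begin{itemize}
\item[(N1)] A map $\beta:\partial\Delta^{n+1}\to\Nc\CC$ determines, through \eqref{nerve}, a map $\partial\square^n\to\CC(\beta(0),\beta(n+1))$. Extensions of the former to $\Delta^{n+1}$ correspond bijectively to extensions of the latter to $\square^n$.
\item[(N2)] If every $\CC(A,B)$ is Kan, then $\Nc\CC$ is a quasi-category, canonically equivalent to the coherent nerve of the topological category $|\CC|$. In particular, on the underlying category of $\CC$, the functor $\Map_{\Nc\CC}(A,-)$ is equivalent to $|\CC(A,-)|$, compatibly with $\mathrm{id}_A$.
\end{itemize}

\subsection{Necklaces}
A \emph{necklace} in $K$ from $x$ to $y$ is a sequence $t=[\sigma^1|\cdots|\sigma^r]$ of simplices of positive dimension, called beads, which starts at $x$, ends at $y$, and in which each bead starts at the last vertex of the previous one. The empty necklace is allowed if $x=y$. The degree of $t$ is $|t|=\sum(\dim\sigma^i-1)$. The left adjoint $\Lambda$ of the dg nerve is obtained by taking normalized chains on the cubical rigidification, and the necklaces with nondegenerate beads form a basis of $\Lambda(K)(x,y)$. If $K$ has a single vertex $x$, then $\Lambda(K)(x,x)\cong\Omega C$, where $C$ denotes the normalized chains on $K$ \cite{RiZe18}.

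\subsection{Model categories and colimits}
Let $\M$ be a model category in which every object is fibrant, $\M^c$ its full subcategory of cofibrant objects, and $\M_\infty$ the $\infty$-category obtained by inverting the weak equivalences. We use the following; see \cite{DwKa80}, \cite[Theorem 7.5.18]{Ci19}, and the dual of \cite[Corollary 3.1]{ArCaKa25}.
\begin{itemize}
\item[(M)] $\M_\infty$ is also the localization of $\M^c$. If $A^\bullet$ is a cosimplicial resolution of a cofibrant object $A=A^0$, then $B\mapsto\M(A^\bullet,B)$ preserves weak equivalences, and the induced functor on $\M_\infty$ is corepresented by $A$ with universal element $\mathrm{id}_A$.
\end{itemize}
A \emph{colimit} of a diagram $\beta:K\to\mathcal Q$ in a quasi-category is an initial object of the slice $\mathcal Q_{\beta/}$, whose $m$-simplices are the extensions of $\beta$ to the join $K\star\Delta^m$ \cite[\S1.2.13]{Lu09}.

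\section{Cubes in a dg category}

We construct the dg category of coherent $n$-cubes in a dg category. For $n=1$ it is Drinfeld's category of morphisms \cite{Dr04}, which contains Tabuada's path object \cite{Ta10}. A simplicial counterpart is studied in \cite{Ho14,ArPo18}.

\begin{definition}
A \emph{path structure} on a category $\M$ is a family of functors $P^n:\M\to\M$, contravariantly functorial in $\mathbf 1^n\in\square$, with associative and unital identifications $P^0=\mathrm{id}$ and $P^pP^q=P^{p+q}$ that are natural in both cubes. It defines a cubical category $\M_P$ by
\[\M_P(A,B)_n=\M(A,P^nB),\qquad f\cdot g=P^p(g)\circ f\quad\text{for $f$ a $p$-cube}.\]
Suppose that $\M$ is a model category in which every object is fibrant. For a cubical set $Q$ put $B^Q=\lim_{\square^n\to Q}P^nB$. We call $P$ \emph{homotopical} if, for all $B$ and $n$, the map $B\to P^nB$ is a weak equivalence and $P^nB\to B^{\partial\square^n}$ is a fibration.
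\end{definition}

Let $\theta_1,\dots,\theta_n$ be closed exterior variables of degree $-1$, and let $\theta_I$ be the product of the $\theta_i$, $i\in I$, in increasing order. Let $x=(x_S)$ and $y=(y_S)$ be families of objects of a dg category $B$ indexed by $S\subset\un$. A \emph{matrix} of degree $p$ from $x$ to $y$ is an array
\[F=(\theta_{T\setminus S}F_{S,T})_{S\subset T\subset\un},\qquad F_{S,T}\in B(x_S,y_T)_{p+|T\setminus S|}.\]
Matrices are multiplied and differentiated with the Koszul sign rule:
\begin{equation}\label{matrix}
\begin{gathered}
(FG)_{S,T}=\sum_{S\subset R\subset T}\sgn(R\setminus S,T\setminus R)\,(-1)^{|F_{S,R}|\,|T\setminus R|}F_{S,R}\,G_{R,T},\\
(dF)_{S,T}=(-1)^{|T\setminus S|}d(F_{S,T}),
\end{gathered}
\end{equation}
where $\theta_I\theta_J=\sgn(I,J)\theta_{I\cup J}$. We call $F_{\emptyset,\un}$ the \emph{corner} of $F$. A \emph{corner matrix} is one whose other entries vanish.

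\begin{definition}
The objects of $P^nB$ are the pairs $(x,\xi)$, where $\xi$ is a matrix of degree $-1$ from $x$ to $x$ with zero diagonal and $d\xi+\xi\xi=0$. The morphisms $(x,\xi)\to(y,\eta)$ are all matrices from $x$ to $y$, with differential
\[DF=dF+\xi F-(-1)^{|F|}F\eta.\]
The \emph{edges} $\xi_{S,S\cup\{i\}}$, $i\notin S$, of an object are closed of degree $0$. Let $\tP^nB\subset P^nB$ be the full subcategory of the objects whose edges are equivalences.
\end{definition}

\begin{proposition}\label{pathstr}
$P$ and $\tP$ are path structures on $\dgCat$.
\end{proposition}

\begin{proof}
Any $\varphi:\mathbf 1^m\to\mathbf 1^n$ in $\square$ satisfies $|\varphi T\setminus\varphi S|\leq|T\setminus S|$. Put $(\varphi^*F)_{S,T}=F_{\varphi S,\varphi T}$ if equality holds, and $0$ otherwise. Let $u_\varphi$ be the matrix of degree $-1$ whose entries are identities on the edges collapsed by $\varphi$ and zero elsewhere. We let $\varphi$ act by
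\[(x,\xi)\mapsto(x\circ\varphi,\ \varphi^*\xi+u_\varphi),\qquad F\mapsto\varphi^*F.\]
This is compatible with composition in $\square$, because $u_{\varphi\circ\psi}=\psi^*u_\varphi+u_\psi$. To see that it is a dg functor we may therefore assume that $\varphi$ is a generator, and it suffices to prove
\begin{equation}\label{three}
\varphi^*(FG)=\varphi^*F\,\varphi^*G,\qquad u_\varphi u_\varphi=0,\qquad u_\varphi\,\varphi^*F=(-1)^{|F|}\varphi^*F\,u_\varphi.
\end{equation}
On each face of $\mathbf 1^m$ the map $\varphi$ restricts to an isomorphism, a projection or a connection onto a face. Isomorphisms are clear, so we need only compare corners when $\varphi$ is a projection or a connection. Such a map lowers dimension by exactly one, so every term in the corners of the first two identities vanishes. For the third let $f$ be the corner of $F$, and let $I_j=\underline m\setminus\{j\}$. If $\varphi$ forgets $i$, the identity reads $\theta_i\theta_{I_i}f=(-1)^{|F|}\theta_{I_i}f\theta_i$, which is the sign rule. If $\varphi$ merges $i$ and $i+1$, the left side is zero and the right side is $\pm(\theta_{I_i}\theta_i+\theta_{I_{i+1}}\theta_{i+1})f=0$.

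A matrix of matrices is a matrix, with the outer variables numbered first. An object of $P^pP^qB$ consists of objects $(x_S,\xi^S)$ of $P^qB$ and an outer matrix $\Xi$. If $\xi$ is the block diagonal matrix of the $\xi^S$, the equations for this object are $d\xi+\xi\xi=0$ and $d\Xi+\xi\Xi+\Xi\xi+\Xi\Xi=0$. These are the diagonal and off-diagonal blocks of the equation for $\xi+\Xi$ in $P^{p+q}B$, and the differentials on morphisms agree in the same way. This identifies $P^pP^q$ with $P^{p+q}$, associatively and compatibly with the above action of $\square$.

For $\tP$ it remains to see that $\tP^p\tP^q=\tP^{p+q}$. This follows from the criterion
\begin{equation}\label{diag}
\text{a closed $F:X\to Y$ of degree $0$ in $P^nB$ is an equivalence if and only if all $F_{T,T}$ are.}
\end{equation}
Necessity is clear. For sufficiency, filter $P^nB(Z,X)$ and $P^nB(Z,Y)$ by $|T\setminus S|$. The filtrations are finite, and on the associated graded complexes composition with $F$ is composition with the $F_{T,T}$. It is thus a quasi-isomorphism for every $Z$, and $F$ is an equivalence by the Yoneda lemma.
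\end{proof}

For $n\geq1$, the limit $\partial P^nB$ over the proper faces of the cube is described like $P^nB$, except that corners are omitted from all matrices and all equations. The corresponding limit $\partial\tP^nB$ is its full subcategory of objects whose edges are equivalences. The product of a corner matrix with a matrix with zero diagonal vanishes. In particular $D=d$ on corner matrices. If $\eta^0$ is an object of $\partial P^nB$, completed by a zero corner, then
\begin{equation}\label{curv}
\rho=d\eta^0+\eta^0\eta^0\ \text{ is a corner matrix, and }\ d\rho=\rho\eta^0-\eta^0\rho=0.
\end{equation}

\begin{proposition}\label{homotopical}
The path structure $\tP$ is homotopical.
\end{proposition}

\begin{proof}
Evaluation $\tP^1B\to B$ at the vertex $\emptyset$ is surjective on objects and morphisms. Its kernel on the morphisms from $(x,\xi)$ to $(y,\eta)$ is a shift of the cone of the map $B(x_{\{1\}},y_{\{1\}})\to B(x_\emptyset,y_{\{1\}})$ given by composition with the edge of $\xi$, so it is acyclic. Hence the section $B\to\tP^1B$ is a quasi-equivalence, and by iteration so is $B\to\tP^nB$.

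The fibration condition for $n=0$ says that $B$ is fibrant. Let $n\geq1$. The functor $\tP^nB\to\partial\tP^nB$ is surjective on morphisms. Take $(x,\xi)\in\tP^nB$ and an equivalence $F^0$ in $\partial\tP^nB$ from its image to $(y,\eta^0)$. Complete $F^0$ and $\eta^0$ by zero corners, let $\rho$ be as in \eqref{curv}, and put $\kappa=dF^0+\xi F^0-F^0\eta^0$. Then $\kappa$ is a corner matrix, and
\[d\kappa=d\kappa+\xi\kappa+\kappa\eta^0=(d\xi+\xi\xi)F^0-F^0\rho=-F^0\rho.\]
Left multiplication by $F^0$ is a quasi-isomorphism on corner matrices, since $F^0_{\emptyset,\emptyset}$ is an equivalence. So $\rho=-d\eta'$ for a corner matrix $\eta'$. Then $\kappa-F^0\eta'$ is a cycle, so it equals $F^0\eta''-dF^1$ for corner matrices $\eta''$ and $F^1$ with $d\eta''=0$. Put $\eta=\eta^0+\eta'+\eta''$ and $F=F^0+F^1$. Then $d\eta+\eta\eta=0$, and $F:(x,\xi)\to(y,\eta)$ is closed. It is an equivalence by \eqref{diag}. The edge entries of $DF=0$ show that the edges of $\eta$ are isomorphic, as arrows of $H_0B$, to those of $\xi$. Thus $(y,\eta)\in\tP^nB$, and $F$ is the required lift.
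\end{proof}

\section{A cubical model for the $\infty$-category of dg categories}

We show that a homotopical path structure computes the localization. The result is of the same kind as \cite[Theorem 3.8]{ArCaKa25}. We give a proof adapted to our situation, in which $P^n$ is not assumed to preserve cofibrant objects or to have an adjoint.

\begin{proposition}\label{model}
Let $P$ be a homotopical path structure on $\M$, and let $\CC\subset\M_P$ be the full cubical subcategory of cofibrant objects. Then $\Nc\CC$ is a quasi-category, and $\M^c\to\Nc\CC$ induces an equivalence $\M_\infty\simeq\Nc\CC$.
\end{proposition}

\begin{proof}
Fix $B$. The functor $Q\mapsto B^Q$ takes colimits to limits, hence monomorphisms to fibrations. Call a monomorphism \emph{good} if it is taken to a trivial fibration. Good maps are closed under pushouts and composition, and a monomorphism $j$ is good if $i$ and $j\circ i$ are. The inclusion of a facet (a face of codimension one) in $\square^n$ is good, because all the maps $B\to P^mB$ are weak equivalences.

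Let $U$ be a union of facets of $\square^n$ which includes a facet $F$ but not the opposite one. We claim that $F\to U$, and hence $U\to\square^n$, is good. Induct on $n$ and on the number of facets. If $U\neq F$, write $U=U'\cup F'$ with $F'\neq F$ and with $U'$ the union of the other facets. Then $U'\cap F'$ is a union of facets of $F'$ which includes $F\cap F'$ but not its opposite. So $U'\cap F'\to F'$ and its pushout $U'\to U$ are good, and the claim follows. In particular open box inclusions are good. Since maps $Q\to\M_P(A,B)$ are maps $A\to B^Q$, the cubical set $\M_P(A,B)$ is Kan for cofibrant $A$. So (N2) applies to $\CC$.

Put $H_A(B)=|\M_P(A,B)|$. By the same adjunction, $\M_P(-,B)$ takes trivial cofibrations to maps with the right lifting property against monomorphisms. By Ken Brown's lemma, $A\mapsto H_A(B)$ inverts weak equivalences between cofibrant objects. Let $A^\bullet$ be a cosimplicial resolution of a cofibrant $A=A^0$. The inclusions at $m=0$ and at $n=0$ give maps, natural in $B\in\M$,
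\[H_A(B)\longrightarrow\hocolim_{(m,n)\in\Delta^{op}\times\square^{op}}\M(A^m,P^nB)\longleftarrow|\M(A^\bullet,B)|.\]
The diagrams $m\mapsto H_{A^m}(B)$ and $n\mapsto|\M(A^\bullet,P^nB)|$ send all arrows to equivalences, and $\Delta$ and $\square$ are weakly contractible. Hence both maps are equivalences. They agree on $\mathrm{id}_A$. By (M), $H_A$ descends to $\M_\infty$, where it is corepresented by $A$ with universal element $\mathrm{id}_A$.

It follows that weak equivalences in $\M^c$ become invertible in $\Nc\CC$. We obtain an essentially surjective functor $\Phi:\M_\infty\to\Nc\CC$. The induced transformation $\Map_{\M_\infty}(A,-)\to\Map_{\Nc\CC}(A,\Phi(-))\simeq H_A$ sends $\mathrm{id}_A$ to $\mathrm{id}_A$, so it is an equivalence by the Yoneda lemma. Thus $\Phi$ is fully faithful.
\end{proof}

Let $\CC_\kk$ be the cubical category of cofibrant dg categories with $\CC_\kk(A,B)_n=\dgCat(A,\tP^nB)$.

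\begin{corollary}\label{rectify}
There is an equivalence $\DD\simeq\Nc\CC_\kk$. Given a diagram $K\to\DD$ and semifree models $A_x$ of its values, the diagram is equivalent to a map of simplicial sets $\beta:K\to\Nc\CC_\kk$ with $\beta(x)=A_x$.
\end{corollary}

\begin{proof}
The first statement combines Propositions \ref{homotopical} and \ref{model}. The second holds because equivalences lift along the restriction $\Fun(K,\Nc\CC_\kk)\to\Fun(K_0,\Nc\CC_\kk)$.
\end{proof}

\section{The twisted tensor product}

We define the twisted tensor product by a strict universal property, and then describe it for dg categories.

\subsection{As a universal cocone}
Let $P$ be any path structure on a category $\M$ and let $\beta:K\to\Nc\M_P$. We do not assume that $\Nc\M_P$ is a quasi-category.

\begin{definition}
For $B\in\M$ let $\Cone(\beta,B)$ be the set of families of maps $g_\sigma:\beta(\sigma_0)\to P^nB$, indexed by $\sigma\in K_n$, $n\geq0$, such that $g_{s_0\sigma}=\varepsilon_1g_\sigma$ and, for $1\leq i\leq n$,
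\begin{equation}\label{cocone}
\partial_i^0g_\sigma=g_{d_i\sigma},\qquad\partial_i^1g_\sigma=\beta_{\sigma[0,i]}\cdot g_{\sigma[i,n]},\qquad g_{s_i\sigma}=\gamma_ig_\sigma.
\end{equation}
A \emph{twisted tensor product} for $\beta$ is an object corepresenting the functor $\Cone(\beta,-):\M\to Set$.
\end{definition}

\begin{theorem}\label{slice}
The set $\Cone(\beta,B)$ is the set of extensions of $\beta$ to $K\star\Delta^0$ with cone point $B$. If $E$ is a twisted tensor product for $\beta$, there is an isomorphism of simplicial sets over $\Nc\M_P$
\[(\Nc\M_P)_{\beta/}\cong(\Nc\M_P)_{E/}.\]
\end{theorem}

\begin{proof}
Let $\alpha:L\to\Nc\M_P$. An extension of $\beta$ and $\alpha$ to $K\star L$ assigns to each $\sigma\in K_n$ and $\lambda\in L_m$ a map
\[G_{\sigma,\lambda}:\beta(\sigma_0)\to P^{n+m}\alpha(\lambda_m)=P^n(P^m\alpha(\lambda_m)).\]
The first $n$ coordinates correspond to the vertices $1,\dots,n$ of $\sigma$, and the last $m$ to the vertices $0,\dots,m-1$ of $\lambda$. Each relation in \eqref{nerve} belongs to one vertex. Those belonging to the vertices of $\sigma$ say exactly that $G_\lambda=(G_{\sigma,\lambda})_\sigma$ lies in $\Cone(\beta,P^m\alpha(\lambda_m))$. If we number the coordinates of $P^m$ from $0$, those belonging to the vertices of $\lambda$ are $G_{s_m\lambda}=\varepsilon_mG_\lambda$ and, for $0\leq j<m$,
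\[\partial_j^0G_\lambda=G_{d_j\lambda},\qquad\partial_j^1G_\lambda=P^j(\alpha_{\lambda[j,m]})_*\,G_{\lambda[0,j]},\qquad G_{s_j\lambda}=\gamma_jG_\lambda.\]
Every operator here is obtained by applying $\Cone(\beta,-)$ to a morphism of $\M$. Therefore the set of extensions depends only on $\alpha$ and on the functor $\Cone(\beta,-)$, naturally in $L$.

If $L=\Delta^0$ and $\alpha=B$, the relations force each $G_\lambda$ to be the image of a single cocone under $B\to P^mB$. Any cocone can be used, since $\mathbf 1^0$ is terminal in $\square$. This proves the first statement.

For the same reason, a cocone on the diagram $E:\Delta^0\to\Nc\M_P$ consists of the constant cubes on an arbitrary map $E\to B$. Thus $\Cone(E,-)\cong\M(E,-)\cong\Cone(\beta,-)$. Taking $L=\Delta^m$ gives the second statement.
\end{proof}

\subsection{As a semifree dg category}
Now let $\M=\dgCat$ with the path structure $P$ of section 3, not $\tP$. Let $\beta:K\to\Nc\CC_\kk\subset\Nc\M_P$ have semifree values $A_x$.

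Given $h:A\to P^pB$, the \emph{corner of $h(w)$} is already defined for a morphism $w$. For an object $a$ with $h(a)=(x,\xi)$, the corner of $h(a)$ means the corner of $\xi$ if $p>0$, and the object $h(a)$ if $p=0$.

\begin{proposition}\label{semifree}
A twisted tensor product $E=A\otimes_\tau C$ for $\beta$ exists. Let $(g_\sigma)$ be the universal cocone and let $c\otimes\sigma$ denote the corner of $g_\sigma(c)$. Then $E$ is semifree with cells $c\otimes\sigma$, where $\sigma$ is nondegenerate and $c$ is a cell of $A_{\sigma_0}$, and $\dim(c\otimes\sigma)=\dim c+\dim\sigma$. An inclusion $K'\subset K$ induces a semifree extension.
\end{proposition}

\begin{proof}
We attach the nondegenerate simplices one at a time, taking unions at limit stages. Suppose that $K$ is obtained from $K'$ by attaching an $n$-simplex $\sigma$, and that $E'$ is a twisted tensor product for $\beta|_{K'}$. Put $A=A_{\sigma_0}$. If $n=0$, take $E=E'\sqcup A$.

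Let $n\geq1$. The join $K\star\Delta^0$ is obtained from $(K'\star\Delta^0)\cup K$ by attaching one $(n+1)$-simplex. By Theorem \ref{slice} and (N1), the universal cocone on $K'$ determines a dg functor $\partial g:A\to\partial P^nE'$. Moreover, a cocone on $K$ with values in $B$ is a dg functor $E'\to B$ together with a lift $g:A\to P^nB$ of the composite $A\to\partial P^nE'\to\partial P^nB$. We describe such lifts cell by cell.

For an object $a$, a lift of $\partial g(a)$ is a corner matrix $\eta'$ with $d\eta'=-\rho$, where $\rho$ is the cycle in \eqref{curv}. For a generator $v$, suppose that $g$ is defined on the objects and on the earlier generators. Let $F^0$ be $\partial g(v)$ completed by a zero corner. Then $g(dv)-DF^0$ is a closed corner matrix, and a choice of $g(v)$ is a corner matrix $F^1$ with $dF^1=g(dv)-DF^0$.

In both cases the datum is a single morphism whose boundary is a cycle determined, naturally in $B$, by the earlier data. The universal choice is to adjoin this morphism freely. So $E$ is obtained from $E'$ by adjoining generators $a\otimes\sigma$ of degree $n-1$ and then generators $v\otimes\sigma$ of degree $|v|+n$.
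\end{proof}

We next write down the differential. For a necklace $t=[\sigma^1|\cdots|\sigma^r]$ from $x$ to $y$, and an object or morphism $c$ of $A_x$, let $c\cdot t$ be the corner of $(\beta_{\sigma^1}\cdots\beta_{\sigma^r})(c)$. It is a morphism of $A_y$, unless $c$ is an object and $|t|=0$, in which case it is an object. This operation plays the part of the action of $\Omega C$.

For $\sigma\in K_n$ and $R=\{r_1<\dots<r_k\}\subset\un$, put $r_0=0$, let $\sigma_R$ be the face of $\sigma$ with vertex set $\{0\}\cup R$, and let
\[t_R=\big[\,\sigma[r_0,r_1]\,\big|\cdots\big|\,\sigma[r_{k-1},r_k]\,\big],\qquad\sigma^R=\sigma[r_k,n].\]
For objects or morphisms $c,c'$ of $A_{\sigma_0}$ with matching endpoints define
\begin{equation}\label{bracket}
\langle c,c'\rangle_\sigma=\sum_{R\subset\un}\sgn(R,\un\setminus R)\,(-1)^{|c\otimes\sigma_R|(n-|R|)}\,(c\otimes\sigma_R)\big((c'\cdot t_R)\otimes\sigma^R\big),
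\end{equation}
omitting $R=\emptyset$ if $c$ is an object and $R=\un$ if $c'$ is an object. The combinatorics is that of Baues' coproduct on the cobar construction \cite{Ba98,KaSa05}.

\begin{proposition}\label{formulas}
Let $\sigma\in K_n$ with $n\geq1$, and let $w:a\to b$ and $w':b\to b'$ be morphisms of $A_{\sigma_0}$. In $A\otimes_\tau C$ we have
\begin{align}
ww'\otimes\sigma&=\langle w,w'\rangle_\sigma,\label{product}\\
(-1)^nd(a\otimes\sigma)&=-\langle a,a\rangle_\sigma,\label{dobj}\\
(-1)^nd(w\otimes\sigma)&=dw\otimes\sigma-\langle a,w\rangle_\sigma+(-1)^{|w|}\langle w,b\rangle_\sigma.\label{dmor}
\end{align}
The element $w\otimes\sigma$ is linear in $w$, and $1_a\otimes\sigma=0$. If $\sigma$ is degenerate then $c\otimes\sigma=0$, except that $a\otimes s_0x$ is an identity. For a vertex $x$, the assignment $c\mapsto c\otimes x$ is a dg functor.
\end{proposition}

\begin{proof}
By \eqref{cocone}, the restriction of $g_\sigma$ to the face from $\emptyset$ to $R$ is $g_{\sigma_R}$. Its restriction to the face from $R$ to $\un$ is $\beta_{\sigma[r_0,r_1]}\cdots\beta_{\sigma[r_{k-1},r_k]}\cdot g_{\sigma^R}$. Under $P^pP^q=P^{p+q}$, the corner of $(h\cdot h')(c)$ is the corner of $h'$ applied to the corner of $h(c)$. Hence the entries $(\emptyset,R)$ and $(R,\un)$ of $g_\sigma(c)$ are $c\otimes\sigma_R$ and $(c\cdot t_R)\otimes\sigma^R$. By \eqref{matrix}, the three formulas are the corners of $g_\sigma(ww')=g_\sigma(w)g_\sigma(w')$, of $d\xi+\xi\xi=0$, and of $g_\sigma(dw)=Dg_\sigma(w)$. The statement on degenerate simplices follows from the action of projections and connections in Proposition \ref{pathstr}. The rest holds because each $g_\sigma$ is a dg functor.
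\end{proof}

By induction on $n$ and on the length of words, these rules express the differential of each generator in terms of generators. From now on we abbreviate $w\otimes x$ to $w$.

\begin{example}
For an edge $e$, and for a $2$-simplex $\sigma$ with edges $e_{01},e_{12},e_{02}$, we get
\begin{align}
d(w\otimes e)&=-dw\otimes e+(a\otimes e)\,\beta_e(w)-w\,(b\otimes e),\label{edge}\\
d(a\otimes\sigma)&=(a\otimes e_{02})(a\cdot[\sigma])-(a\otimes e_{01})(\beta_{e_{01}}(a)\otimes e_{12}).\label{triangle}
\end{align}
Up to sign conventions, \eqref{edge} is the cylinder formula of Karabas and Lee \cite{KaLe21}.
\end{example}

\section{The colimit of a diagram of dg categories}

By Corollary \ref{rectify} and Propositions \ref{semifree} and \ref{formulas}, the next result gives parts (1) and (2) of the theorem in the introduction.

\begin{theorem}\label{main}
Let $\beta:K\to\Nc\CC_\kk$ have semifree values. Let $E=A\otimes_\tau C$, and let $\Sigma$ be the set of generators $a\otimes e$ with $a$ an object and $e$ a nondegenerate edge. The universal cocone followed by $E\to E[\Sigma^{-1}]$ is a colimit of $\beta$. If the homotopy category of $K$ is a groupoid, the universal cocone itself exhibits $E$ as a colimit of $\beta$.
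\end{theorem}

\begin{proof}
Let $\M=\dgCat$. We first observe that a map $\zeta:Z\to\Nc\M_P$ with cofibrant values lands in $\Nc\CC_\kk$ if and only if $\zeta_\omega$ takes values in $\tP^1$ for every $2$-simplex $\omega$ of $Z$. Indeed, membership in $\tP^n$ is tested on edges, and by \eqref{nerve} each edge of a cube $\zeta_\sigma$ has the form $f\cdot\zeta_\omega\cdot f'$ for dg functors $f$ and $f'$.

Theorem \ref{slice} matches an extension $G$ of $\beta$ to $K\star\Delta^m$ with an extension $h$ of $E$ to $\Delta^0\star\Delta^m$. They have the same restriction $\alpha$ to $\Delta^m$, and $G_{\sigma,\lambda}=g_\sigma\cdot h_\lambda$. Suppose that $\alpha$ lands in $\Nc\CC_\kk$. The $2$-simplices of $K\star\Delta^m$ that remain to be tested are of two kinds.
\begin{itemize}
\item For a vertex $x$ of $K$ and an edge $\lambda$ of $\Delta^m$, the condition is that $h_\lambda$ sends the objects $a\otimes x$ into $\tP^1$. As $x$ varies these are all the objects of $E$. So these conditions together say that $h$ lands in $\Nc\CC_\kk$.
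\item For an edge $e$ of $K$ and a vertex $\ell$ of $\Delta^m$, the condition is that $h_\ell:E\to\alpha(\ell)$ sends every $a\otimes e$ to an equivalence.
\end{itemize}
Hence $(\Nc\CC_\kk)_{\beta/}$ is isomorphic to the full subcategory $\mathcal U$ of $(\Nc\CC_\kk)_{E/}$ spanned by the dg functors that send $\Sigma$ to equivalences. The space of maps in $\mathcal U$ from $E\to E[\Sigma^{-1}]$ to $h:E\to B$ is the homotopy fiber over $h$ of $\Map(E[\Sigma^{-1}],B)\to\Map(E,B)$. It is contractible by (L) and Corollary \ref{rectify}. So $E\to E[\Sigma^{-1}]$ is initial in $\mathcal U$, which is the first assertion.

For the second it suffices to show that $\Sigma$ consists of equivalences, since then $\mathrm{id}_E$ belongs to $\mathcal U$ and is initial. A path $p$ of edges from $x$ to $y$ gives a functor $\beta_p:H_0A_x\to H_0A_y$. Composing the morphisms $-\otimes e$ along $p$ gives morphisms $T_p(a):a\otimes x\to\beta_p(a)\otimes y$ in $H_0E$. They are natural in $a$ by \eqref{edge}, and $T_{pq}(a)=T_p(a)T_q(\beta_pa)$.

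For parallel paths write $p\approx p'$ if there is a natural isomorphism $\nu:\beta_p\to\beta_{p'}$ with $T_{p'}(a)=T_p(a)\nu_a$ for all $a$. This is an equivalence relation. It is clearly preserved by prefixing a path, and it is preserved by appending a path $q$ because $T_q$ is natural. A degenerate edge is equivalent to the empty path. For a $2$-simplex $\sigma$, the morphisms $a\cdot[\sigma]$ form a natural isomorphism because $\beta_\sigma$ is a dg functor into $\tP^1$, so \eqref{triangle} gives $e_{02}\approx e_{01}e_{12}$. Therefore paths that agree in the homotopy category of $K$ are equivalent.

If $q$ is inverse to $p$ in that category, it follows that both $T_p(a)T_q(\beta_pa)$ and $T_q(\beta_pa)T_p(\beta_q\beta_pa)$ are invertible. So $T_q(\beta_pa)$ is invertible, and then so is $T_p(a)$.
\end{proof}

\begin{remark}
The localization cannot be omitted in general. For the constant diagram $\kk$ on $\Delta^1$, the category $E$ is freely generated by an arrow between two objects, while the colimit is $\kk$. Since the localization of $\DD$ at Morita equivalences preserves colimits, the theorem also computes the Morita colimit of $\beta$. The models $A_x$ must still be quasi-equivalent, and not merely Morita equivalent, to the values of the diagram.
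\end{remark}

\section{The colimit as a crossed product}

We now compute the morphism complexes of $E=A\otimes_\tau C$, for any $K$. Let $J$ be the dg ideal generated by all $w\otimes\sigma$ with $w$ a morphism and $\dim\sigma>0$. We call $E/J$ the \emph{crossed product}.

Let $f_\sigma:A_{\sigma_0}\to A_{\sigma_n}$ be the composite of the dg functors $\beta_{\sigma[i-1,i]}$, so that $a\otimes\sigma$ has target $f_\sigma a\otimes\sigma_n$. For a necklace $t=[\sigma^1|\cdots|\sigma^r]$ let $f_t$ be the composite of the $f_{\sigma^i}$, and put
\[a\otimes t=(a\otimes\sigma^1)(f_{\sigma^1}a\otimes\sigma^2)\cdots(f_{[\sigma^1|\cdots|\sigma^{r-1}]}a\otimes\sigma^r).\]
Write $\epsilon(R)=\sgn(R,\un\setminus R)(-1)^{(|R|-1)(n-|R|)}$. The simplex $\sigma^R$ is a vertex exactly when $n\in R$, and $|t_R|=0$ exactly when $R=\underline j$ for some $j$. So in $E/J$ the formulas \eqref{dmor} and \eqref{dobj} become
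\begin{align}
w\,(b\otimes\sigma)&=(-1)^{(n-1)|w|}\sum_{R\ni n}\epsilon(R)\,(a\otimes\sigma_R)(w\cdot t_R),\label{commute}\\
(-1)^{n-1}d(a\otimes\sigma)&=\sum_{0<j<n}\epsilon(\underline j)\ a\otimes\big[\,\sigma[0,j]\,\big|\,\sigma[j,n]\,\big]+\sum_{R\ni n,\ R\neq\un}\epsilon(R)\,(a\otimes\sigma_R)(a\cdot t_R).\label{dcross}
\end{align}
For $n=1$ the first is the commutation rule of a skew group algebra. The second is a twisted form of the cobar differential.

\begin{theorem}\label{crossed}
For objects $a\in A_x$ and $b\in A_y$, the map $t\otimes w\mapsto(a\otimes t)w$ is an isomorphism of graded modules
\begin{equation}\label{normal}
\bigoplus_t\ \kk t\otimes A_y(f_ta,b)\longrightarrow(E/J)(a\otimes x,b\otimes y),
\end{equation}
where $t$ runs over the necklaces from $x$ to $y$ with nondegenerate beads. The quotient $E\to E/J$ is a quasi-equivalence.
\end{theorem}

\begin{proof}
\emph{Step 1: normal forms.} Let $J_0$ be the graded ideal generated by the generators $v\otimes\sigma$ of $E$ with $v$ a generating morphism and $\dim\sigma>0$. By \eqref{product} and induction on word length, $J_0$ contains every $w\otimes\sigma$ with $\dim\sigma>0$. Hence $J$ is generated as a graded ideal by $J_0$ and the $d(v\otimes\sigma)$. Equivalently, it is generated by $J_0$ and the relations \eqref{commute} with $w$ a generator and $\sigma$ nondegenerate.

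The relation \eqref{commute}, which holds in $E/J$ for all $w$, moves a morphism of a fiber past one bead without adding beads. So \eqref{normal} is surjective, by induction on the number of beads.

Fix the target $b\otimes y$. Let $N$ be the collection of the domains of \eqref{normal} as $a\otimes x$ varies, and let $N_r$ be the part with at most $r$ beads. We make the underlying free graded category of $E$ act on $N$ from the left. Generators in $J_0$ act by zero, and $a\otimes\sigma$ acts by prefixing the bead $\sigma$. The generators of the fibers act on $N_0$ by composition. Suppose that their action on $N_{r-1}$ is defined and preserves $N_{r-1}$. By freeness all morphisms of the fibers then act on $N_{r-1}$. For a generator $v:a\to a'$ and $m\in N_{r-1}$, define $v\,((a'\otimes\sigma)m)\in N_r$ by applying the right side of \eqref{commute}, with $w=v$, to $m$.

By construction $J$ acts by zero. The element $(a\otimes t)w$ sends $1_b\in N_0$ to $t\otimes w$, so \eqref{normal} is injective.

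\emph{Step 2: a filtration.} Give the generator $c\otimes\sigma$ weight $(\dim\sigma)^2$, and let $F_pE$ be spanned by the words of total weight at most $p$. If $R\neq\emptyset,\un$, then $\sigma_R$ and $\sigma^R$ have dimensions $i,j<n$ with $i+j\leq n$, and so $i^2+j^2<n^2$. By \eqref{product} and induction on $n$ and on word length, $c\otimes\sigma\in F_{n^2}E$ for all $c$ and all $\sigma\in K_n$. Only the terms $R=\emptyset$ and $R=\un$ of \eqref{bracket} survive modulo lower weight. Thus the $F_pE$ are subcomplexes, and in $\gr E$, for $n\geq1$,
\begin{equation}\label{leading}
\begin{gathered}
ww'\otimes\sigma=(-1)^{n|w|}w\,(w'\otimes\sigma)+(w\otimes\sigma)f_\sigma(w'),\qquad d(a\otimes\sigma)=0,\\
(-1)^nd(v\otimes\sigma)=dv\otimes\sigma-(a\otimes\sigma)f_\sigma(v)+(-1)^{(n-1)|v|}v\,(a'\otimes\sigma)\quad\text{for }v:a\to a'.
\end{gathered}
\end{equation}
Applying \eqref{commute} does not increase weight. So the image of $F_pE$ in $E/J$ is the sum of the terms of \eqref{normal} for which $t$ has weight at most $p$. In the associated graded of $E/J$, the relation \eqref{commute} becomes
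\begin{equation}\label{leadcomm}
w\,(a'\otimes\sigma)=(-1)^{(n-1)|w|}(a\otimes\sigma)f_\sigma(w)\quad\text{for }w:a\to a'.
\end{equation}
Both filtrations are exhaustive and begin at $p=0$. It is therefore enough to prove that $\gr E\to\gr(E/J)$ is a quasi-isomorphism on morphism complexes.

\emph{Step 3: the associated graded.} For a nondegenerate $\sigma$ of dimension $n\geq1$, write $A=A_{\sigma_0}$ and $A'=A_{\sigma_n}$. Let $M^0_\sigma$ and $M^1_\sigma$ be the free graded $(A,A')$-bimodules on the $a\otimes\sigma$ and on the $v\otimes\sigma$. By \eqref{leading}, $M_\sigma=M^0_\sigma\oplus M^1_\sigma$ is a dg bimodule with $M^0_\sigma$ as a dg submodule. The last two terms of \eqref{leading} give the component $\delta:M^1_\sigma\to M^0_\sigma$ of its differential. Moreover $\gr E$ is the direct sum, over necklaces with nondegenerate beads, of the complexes
\[E_t=M_{\sigma^1}\otimes\cdots\otimes M_{\sigma^r},\]
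with tensor products taken over the fibers and with $E_t=A_y$ for empty $t$.

Let $Y$ be any left dg $A'$-module and let $V$ be the span of the generators of $A$. Since $A$ is free as a graded category, there is an exact sequence
\[0\to A\otimes V\otimes f_\sigma^*Y\to A\otimes f_\sigma^*Y\to f_\sigma^*Y\to0.\]
Here tensor products are taken over the objects of $A$, and the first map is $w\otimes v\otimes m\mapsto wv\otimes m-w\otimes vm$. Its injectivity is seen by looking at the longest words $w$. Up to shifts and their signs, this map is $\delta\otimes Y$. Hence the projection
\[M_\sigma\otimes_{A'}Y\to f_\sigma^*Y[n-1]\]
which kills $M^1_\sigma\otimes_{A'}Y$ and imposes \eqref{leadcomm} is a surjective chain map. Its kernel is the cone of the isomorphism from $M^1_\sigma\otimes_{A'}Y$ to its image under $\delta$. So the projection is a quasi-isomorphism, with no flatness assumption on $Y$.

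Apply this with $Y=E_{[\sigma^2|\cdots|\sigma^r]}(-,b)$. Since $f_\sigma^*$ preserves quasi-isomorphisms, induction on $r$ shows that $E_t(a,b)\to A_y(f_ta,b)[\,|t|\,]$ is a quasi-isomorphism. By \eqref{leadcomm}, the sum of these maps is $\gr E\to\gr(E/J)$. Finally, $E\to E/J$ is bijective on objects, so it is a quasi-equivalence.
\end{proof}

This completes the proof of the theorem in the introduction.

\begin{example}
Let $K=\Delta^2/\partial\Delta^2$, with nondegenerate $2$-simplex $\sigma$. A local system on $S^2$ with semifree fiber $A$ is represented by a dg functor $A\to\tP^1A$ both of whose ends are the identity. This amounts to equivalences $u_a=a\cdot[\sigma]:a\to a$ and a derivation $\chi(w)=w\cdot[\sigma]$ of degree $1$ such that $d\chi(w)+\chi(dw)=u_aw-wu_b$. By Theorems \ref{main} and \ref{crossed}, the colimit is the Ore extension of $A$ by morphisms $z_a=a\otimes\sigma$ of degree $1$ with
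\[dz_a=u_a-1,\qquad z_aw-(-1)^{|w|}wz_b=\chi(w).\]
For $A=\kk$ and $u=1$ this is $\kk\langle z\rangle\simeq C_*(\Omega S^2)$. If $u$ and $u-1$ are both units of $\kk$, it is acyclic. The colimit thus depends on monodromy that the fundamental group does not see.
\end{example}

\section{Recovering and extending earlier results}

\subsection{Chain complexes}
On the category of chain complexes, $P^nB=\Hom(C_*(\square^n),B)$ is a path structure, where $C_*$ denotes normalized cubical chains. Its $n$-cubes are the chain maps $M\otimes C_*(\square^n)\to B$. Since $\Lambda$ is obtained by taking chains on the cubical rigidification, the cubical nerve is $N_{dg}Ch_\kk$. We orient $\square^n$ as a product of intervals, and write $m\cdot[\sigma]$ for the value of $\beta_\sigma$ on $m$ tensored with the top cell.

\begin{corollary}\label{chains}
Let $\kk$ be any commutative ring and $K$ any simplicial set. The colimit of $\beta:K\to N_{dg}Ch_\kk$ is $\bigoplus_\sigma\beta(\sigma_0)\otimes\kk\sigma$, summed over the nondegenerate simplices, with differential
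\[d(m\otimes\sigma)=dm\otimes\sigma+(-1)^{|m|}\sum_{i=1}^n(-1)^i\Big(m\otimes d_i\sigma-\big(m\cdot[\sigma[0,i]]\big)\otimes\sigma[i,n]\Big).\]
\end{corollary}

\begin{proof}
As in Proposition \ref{semifree}, attaching $\sigma$ changes the universal cocone by a pushout along $\beta(\sigma_0)\otimes C_*(\partial\square^n)\to\beta(\sigma_0)\otimes C_*(\square^n)$. The boundary of the top cell is $\sum_i(-1)^i(\partial^0_i-\partial^1_i)$, so by \eqref{cocone} the twisted tensor product $E$ is the stated complex. Theorem \ref{slice} identifies the slice under $\beta$ with the slice under $E$, in which $\mathrm{id}_E$ is initial.
\end{proof}

If $K$ has one vertex, put $\tau(\sigma)=(-1)^{n-1}[\sigma]$ for $n\geq2$ and $\tau(e)=[e]-1$ for an edge. The differential becomes $dm\otimes\sigma+(-1)^{|m|}\big(m\otimes\partial\sigma+\sum m\cdot\tau(\sigma')\otimes\sigma''\big)$, which is Brown's. For a field and $K=\Sing(X,x)$ we recover the main theorem of \cite{RiZe20}.

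\subsection{Algebras over a nonsymmetric operad}
Algebras over a nonsymmetric dg operad $\mathcal O$ form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations \cite{Mu11}. Semifree algebras are defined as in section 2.1.

\begin{corollary}
Let $\beta$ be a diagram indexed by $K$ in the $\infty$-category of $\mathcal O$-algebras, and choose semifree models $A_x$ of its values. Its colimit has a semifree model with one generator $v\otimes\sigma$, of degree $|v|+\dim\sigma$, for each nondegenerate $\sigma$ and each generator $v$ of $A_{\sigma_0}$.
\end{corollary}

\begin{proof}
The Serre diagonal makes $C_*(\square^n)$ a dg coalgebra, naturally in $\mathbf 1^n$, with $C_*(\square^{p+q})=C_*(\square^p)\otimes C_*(\square^q)$. So the convolution algebras $P^nB=\Hom(C_*(\square^n),B)$ form a path structure. The map $B\to P^nB$ is a quasi-isomorphism, and $P^nB\to B^{\partial\square^n}$ is surjective with kernel a shift of $B$. By Proposition \ref{model} we may assume, as in Corollary \ref{rectify}, that $\beta$ is a map to the cubical nerve with values $A_x$. The step for generators in the proof of Proposition \ref{semifree}, with the value on the top cell in the role of the corner, constructs a semifree twisted tensor product on the stated generators. It is cofibrant, so the isomorphism of Theorem \ref{slice} restricts to the slices of the nerve of cofibrant algebras and exhibits it as the colimit.
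\end{proof}

\subsection{Local systems on a CW complex}
That a finite colimit of finitely generated semifree dg categories has a finitely generated model follows by iterating the pushout formula of \cite{KaLe21}. Theorem \ref{main} gives a count of the cells.

\begin{corollary}
Let $X$ be a connected CW complex and $\beta:\Sing(X)\to\DD$ a local system whose fiber has a semifree model $A$. Then $\colim\beta$ has a semifree model with one cell of dimension $p+q$ for each $p$-cell of $A$ and $q$-cell of $X$, and four further generators for each pair of an object of $A$ and a $1$-cell of $X$.
\end{corollary}

\begin{proof}
Let $T(K)=E[\Sigma^{-1}]$ be the model of Theorem \ref{main} for the constant diagram $A$ on $K$. The inclusion $T(\partial\Delta^q)\to T(\Delta^q)$ commutes with the colimit cocones, so it represents the canonical map of colimits. It is a semifree extension with one cell of dimension $p+q$ for each $p$-cell of $A$. There are four further generators per object if $q=1$, and none otherwise, since for $q\neq1$ no edge is added.

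The functor $(Y\to X)\mapsto\colim\beta|_Y$ preserves colimits of spaces over $X$, being the colimit-preserving extension of $\beta$ to presheaves on $\Sing(X)$. The restriction of $\beta$ to a disk is equivalent to the constant diagram. Hence attaching a $q$-cell to $Y$ changes $\colim\beta|_Y$ by a homotopy pushout along $T(\partial\Delta^q)\to T(\Delta^q)$. Given a semifree model for $\colim\beta|_Y$, the attaching map is represented by a dg functor, because $T(\partial\Delta^q)$ is cofibrant and every dg category is fibrant. The strict pushout is then a homotopy pushout, and it has the required cells. We conclude by induction over the cells of $X$, taking unions at limit stages.
\end{proof}

\subsection{Brown's theorem for loop spaces}
We end with a multiplicative counterpart of Brown's theorem that needs no hypothesis on fundamental groups. Compare the multiplicative models of \cite{KaSa05} for fibrations over a simply connected base.

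\begin{corollary}
Let $F\to Y\to X$ be a fibration of path-connected pointed spaces, $C$ the normalized chains on $\Sing(X,x)$, and $A$ a semifree dg algebra quasi-isomorphic to $C_*(\Omega F;\kk)$. Then $C_*(\Omega Y;\kk)$ is quasi-isomorphic as a dg algebra to a twisted tensor product $A\otimes_\tau C$, and also to the graded module $\Omega C\otimes A$ with product and differential determined by \eqref{commute} and \eqref{dcross}.
\end{corollary}

\begin{proof}
The functor $\Lambda$ is left Quillen for the Joyal model structure \cite[Proposition 1.3.1.20]{Lu17}, and the inclusion of spaces into $\infty$-categories has a right adjoint. So $Z\mapsto\Lambda(\Sing Z)$ is a colimit-preserving functor from spaces to $\DD$. For path-connected $Z$ its value is equivalent to the dg algebra $C_*(\Omega Z;\kk)$ \cite{RiZe18}. The space $Y$ is the colimit of the diagram of spaces on $\Sing(X,x)$ that classifies the fibration \cite[\S3.3.4]{Lu09}. Hence $C_*(\Omega Y;\kk)$ is the colimit in $\DD$ of a local system with fiber $A$.

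By Corollary \ref{rectify} and Theorem \ref{main} this colimit is $A\otimes_\tau C$, which is cofibrant and has one object. The equivalence is therefore represented by a quasi-isomorphism of dg algebras $A\otimes_\tau C\to C_*(\Omega Y;\kk)$. The second model is given by Theorem \ref{crossed}.
\end{proof}

\end{document}
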